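\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\SOL}{\textnormal{SOL}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\BS}{\textnormal{BS}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}

\begin{document}

\title[Sorting words and quadratic Dehn functions]{Sorting words and metabelian groups with quadratic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cornulier and Tessera: the semidirect product of finitely many local fields by a finitely generated abelian group has at most quadratic Dehn function when any two of the fields have a common contraction. The proof consists in erasing and sorting letters, and uses no normal form. We recover the embedding of the solvable Baumslag-Solitar groups into metabelian groups with quadratic Dehn function, and the quadratic Dehn function of Baumslag's groups, from a single construction.
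\end{abstract}

\maketitle

\section{Introduction}

The {\it Dehn function} of a finitely presented group counts the relators needed to reduce a trivial word of given length to the empty word. It can be much larger for a subgroup than for the ambient group. A test case, put forward in \cite{BORS}, is the Baumslag-Solitar group
$$\BS(1,n)=\langle t,x\mid txt^{-1}=x^n\rangle,$$
whose Dehn function is exponential for $|n|\ge 2$. Arzhantseva and Osin \cite{AO} placed it inside a metabelian group with at most cubic Dehn function, and Cornulier and Tessera reached the optimal bound.

\begin{thmm}[\cite{CT10}]\label{main}
For every integer $n\neq 0$, some finitely presented metabelian group with quadratic Dehn function contains a copy of $\BS(1,n)$.
\end{thmm}

They also treated Baumslag's groups \cite{Bau}, for which Kassabov and Riley \cite{KR} had given a polynomial bound. We write $a^t=t^{-1}at$.

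\begin{thmm}[\cite{CT10}]\label{main2}
For every prime $p$, the Dehn function of
$$\Lambda_p=\langle a,s,t\mid a^p,\ [s,t],\ [a^t,a],\ a^s=a^ta\rangle$$
is quadratic.
\end{thmm}

Both statements come from the main result of \cite{CT10}, about locally compact groups $(V_1\times\dots\times V_m)\rtimes A$, which extends work on higher $\SOL$ groups by Gromov \cite[5.$\textnormal{A}_9$]{Gro}, Dru\c tu \cite{Dru} and Leuzinger and Pittet \cite{LP}. The purpose of this paper is to give a simpler proof of that result. We state it as Theorem \ref{meta}, with arbitrary locally compact groups $V_i$ in place of products of local fields, since the fields play no role in the argument.

The proof in \cite{CT10} first represents each group element by a special word of controlled length. It then fills the loops made of boundedly many special words, and finally passes to all loops by ``Gromov's trick'', which there requires solving a functional inequality. The later generalizations \cite{CT17,Coh} keep these three stages. The last one can be carried out with a dyadic triangulation instead \cite{You,Coh}, but the normal form and its triangles remain.

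We choose no representatives for group elements. Give the generators lying in $V_i$ the colour $i$. The $V_i$-component of a word can be read off by erasing the letters of the other colours, and listing these components gives a {\it sorted word}. Erasing is a homomorphism of the free group and does not increase length. It follows that two sorted words can be merged at the price of $\binom m2$ commutators, each of linear length and with only two colours. One induction, as in merge sort, therefore reduces the theorem to words with two colours, and these are filled by a standard contraction argument.

The use of erasure in place of a normal form is the contribution of this paper; the other ingredients are known. Repeated halving of a loop goes back to Gromov \cite[5.$\textnormal{A}''_3$]{Gro}. The uses of it closest to ours concern the Stallings-Bieri groups: subwords are rewritten and merged in \cite{DERY}, and triangles are filled inside products of two factors in \cite{CF}. Exchanging two factors by means of a common contraction is taken from \cite{CT10}, and has its origin in \cite{BS,Ab}. The contraction argument, Lemma \ref{tame}, follows \cite[Lemma 3.3]{CT13}; we prove it in full.

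\subsection*{Organisation}
Section \ref{embSection} derives Theorems \ref{main} and \ref{main2} from Theorem \ref{meta}, which is stated in Section \ref{metaSection}. The sorting argument is in Section \ref{sortSection}, and Section \ref{proofSection} completes the proof of Theorem \ref{meta}.

\section{Construction of the lattices}\label{embSection}

Let $G$ be a locally compact group with a compact symmetric generating set $S$, and let $F_S$ be the free group on the set $S$. The length of a word $w$ is written $|w|$. A {\it relation} is a word representing $1$ in $G$. Given an integer $\rho$, call {\it relators} the relations of length at most $\rho$, and let $\area(w)\in[0,\infty]$ be the least number of conjugates of relators whose product in $F_S$ is $w$. The group $G$ is {\it compactly presented} if, for some $\rho$, all relations have finite area. Its {\it Dehn function} then assigns to $\ell$ the supremum of the areas of relations of length at most $\ell$. As usual, two functions $f,g$ are considered equivalent if $f(\ell)\le Cg(C\ell)+C\ell+C$ for some $C$, and vice versa. We take for granted only the following two classical facts.
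\begin{itemize}
\item Compact presentability and the class of the Dehn function are quasi-isometry invariants (\cite{Al}; see \cite[Section 2]{CT13} for the locally compact setting). In particular they do not depend on $S$ or on large $\rho$, and are the same for a group and a closed cocompact subgroup.
\item A finitely generated abelian group of rank $d$ has linear Dehn function if $d\le 1$, and quadratic Dehn function if $d\ge 2$.
\end{itemize}

Let $R$ be $\Z$ or $\F_p[X]$, and let $x,y\in R$ be coprime, non-zero and non-invertible. Put
$$\Gamma(x,y)=R[1/xy]\rtimes\Z^2,$$
where the two basis vectors act by multiplication by $x$ and by $y$. For $R=\Z$, such groups were studied by Taback and Whyte \cite{TW}.

\begin{thm}\label{gamma}
The metabelian group $\Gamma(x,y)$ is finitely presented, and its Dehn function is quadratic.
\end{thm}

\begin{proof}[Proof, assuming Theorem \ref{meta}]
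Let $\K_\infty$ be $\R$ or $\F_p\lp X^{-1}\rp$ respectively. In this field $R$ is discrete and cocompact, and $x,y$ have norm $>1$. For $z\in\{x,y\}$, let $\K_z$ be the product of the completions of the fraction field of $R$ at the primes dividing $z$, and let $\OO_z$ be the product of their valuation rings. Embed $M=R[1/xy]$ diagonally in $V=\K_x\times\K_y\times\K_\infty$.

The open subgroup $U=\OO_x\times\OO_y\times\K_\infty$ meets $M$ in $R$, which is discrete and cocompact in $U$ because $\OO_x\times\OO_y$ is compact. By the Chinese remainder theorem, $R$ is dense in $\OO_x\times\OO_y$. Dividing by powers of $xy$, we see that $M$ is dense in $\K_x\times\K_y$, so $M+U=V$. Hence $M$ is discrete and cocompact in $V$, and $\Gamma(x,y)$ is a cocompact lattice in $V\rtimes\Z^2$. For large $k$,
\begin{itemize}
\item $xy$ contracts $\K_x$ and $\K_y$;
\item $xy^{-k}$ contracts $\K_x$ and $\K_\infty$;
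\item $x^{-k}y$ contracts $\K_y$ and $\K_\infty$.
\end{itemize}
So Theorem \ref{meta} applies to $V\rtimes\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $|n|\ge 2$, then $\BS(1,n)=\Z[1/n]\rtimes\Z$ is a subgroup of $\Gamma(n,|n|+1)$. If $|n|=1$, then $\BS(1,n)$ is metabelian and contains $\Z^2$ with finite index, so we can take the group itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
It suffices to identify $\Lambda_p$ with $\Gamma(X,1+X)$, for which we recall Baumslag's argument \cite{Bau}. Put $a_i=a^{t^i}$, so that $a_i^s=a_{i+1}a_i$. Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\le k$, as is the case for $k=1$. Then
$$1=[a_0,a_k]^s=[a_1a_0,a_{k+1}a_k]=[a_0,a_{k+1}],$$
so the same holds for $k+1$. Thus the $a_i$ generate an abelian group $N_0$. The normal closure $N$ of $a$ is the increasing union of the groups $s^kN_0s^{-k}$, so it is abelian too. By the defining relations, $\Lambda_p=N\rtimes\Z^2$, and $N$ is generated by $a$ as a module over $M=\F_p[X,X^{-1},(1+X)^{-1}]$, where $X$ and $1+X$ act as $t$ and $s$. Sending $a$ to $1\in M$ and $t,s$ to the inverses of the basis vectors defines a homomorphism $\Lambda_p\to\Gamma(X,1+X)$. Its restriction $N\to M$ is $M$-linear and takes the generator $a$ to $1$, hence is bijective. So the homomorphism is an isomorphism.
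\end{proof}

\section{The general result and examples}\label{metaSection}

An automorphism $\phi$ of a locally compact group $V$ {\it contracts} $V$ if, for every compact subset $L$ and every neighbourhood $U$ of $1$, we have $\phi^k(L)\subset U$ for all large $k$. Let $A$ be a finitely generated abelian group of rank $d$, acting by topological automorphisms on locally compact groups $V_1,\dots,V_m$, and let
$$G=(V_1\times\dots\times V_m)\rtimes A.$$

\begin{thm}\label{meta}
Suppose that for all $i,j$, possibly equal, some $t_{ij}\in A$ contracts both $V_i$ and $V_j$. Then $G$ is compactly presented. Its Dehn function is linear if $d=1$ and quadratic if $d\ge 2$.
\end{thm}

\begin{exe}
A finite product of local fields is contracted by any automorphism that multiplies each factor by a scalar of norm $<1$. So Theorem \ref{meta} contains \cite[Theorem 3.1]{CT10}, in every characteristic.
\end{exe}

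\begin{exe}
The group used in \cite{CT10} to prove Theorem \ref{main} is $\Z[1/n]^2\rtimes\Z^2$, where the basis vectors act by $n$ and by a hyperbolic matrix $P\in\GL_2(\Z)$. For $|n|\ge2$, it is a cocompact lattice in $(\K_n^2\times E_+\times E_-)\rtimes\Z^2$, where $E_\pm\subset\R^2$ are the eigenlines of $P$. Theorem \ref{meta} applies to this group as well, with the contractions $n^{-1}$, $nP^k$ and $nP^{-k}$ for large $k$.
\end{exe}

\section{Reduction to words with two colours}\label{sortSection}

Let $G$ be as in Theorem \ref{meta}. Choose a finite symmetric generating set $T$ of $A$ containing $1$, and a compact symmetric neighbourhood $B_i$ of $1$ in each $V_i$. The compact set
$$S=T\cup B_1\cup\dots\cup B_m$$
generates $G$, since each element of $V_i$ is conjugated into $B_i$ by a power of $t_{ii}$. The letters in $B_i\smallsetminus\{1\}$ and their inverses have {\it colour} $i$; the other letters have no colour.

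Given a bound $\rho$ on the length of relators, define the {\it cost} of replacing $u$ by $v$ as $c(u,v)=\area(u^{-1}v)$. Since area is subadditive and invariant under inversion and conjugation, $c$ is a bi-invariant distance on $F_S$, possibly taking the value $\infty$. In particular, replacing a subword $u$ by $v$ inside any word costs $c(u,v)$.

\begin{prop}\label{sort}
Suppose that $\area(w)\le C|w|^2$ for every relation $w$ in which at most two colours occur. Then $\area(w)\le 100\,m^2C|w|^2$ for every relation $w$.
\end{prop}

\begin{proof}
For any word $w$, let $w_0$ be obtained by erasing all coloured letters, and let $w_i$ be obtained by erasing all coloured letters except those of colour $i$. If $w$ represents $x_1\cdots x_ma$, with $x_i\in V_i$ and $a\in A$, then $w_0$ represents $a$ and $w_i$ represents $x_ia$, because the projections of $G$ onto $A$ and $V_i\rtimes A$ are homomorphisms. So $w_iw_0^{-1}$ represents $x_i$. Define the {\it sorted word}
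$$\sigma(w)=(w_1w_0^{-1})\cdots(w_mw_0^{-1})\,w_0.$$
We show, by induction on $\ell=|w|$, that every word $w$ satisfies
\begin{equation}\label{cost}
c(w,\sigma(w))\le K\ell^2,\qquad\text{where }K=96\,m^2C.
\end{equation}

If $\ell\le 1$, then $\sigma(w)=w$ in $F_S$. Otherwise, cut $w$ as $uv$ with $|u|,|v|\le 2\ell/3$. By induction,
$$c(w,\sigma(u)\sigma(v))\le K(|u|^2+|v|^2)\le\tfrac23K\ell^2.$$
Put $p_i=u_iu_0^{-1}$ and $q_i=u_0v_iv_0^{-1}u_0^{-1}$. These words have length at most $2\ell$, contain no colour other than $i$, and represent elements of $V_i$. As $w_i=u_iv_i$ for $0\le i\le m$, the following equalities hold in the free group:
\begin{align*}
\sigma(u)\sigma(v)&=p_1\cdots p_m\;q_1\cdots q_m\;w_0,\\
\sigma(w)&=p_1q_1\cdots p_mq_m\;w_0.
\end{align*}
We pass from the first line to the second by moving $q_i$ across $p_j$, once for each $i<j$. Since $V_i$ and $V_j$ commute, $q_i^{-1}p_j^{-1}q_ip_j$ is a relation. It has at most two colours and length at most $8\ell$, so the move costs at most $64C\ell^2$. Hence
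$$c(\sigma(u)\sigma(v),\sigma(w))\le\tbinom m2\,64C\ell^2\le\tfrac13K\ell^2,$$
which proves \eqref{cost}.

Finally, if $w$ is a relation, then $w_0,\dots,w_m$ are relations of length at most $\ell$ with at most one colour. So $\area(\sigma(w))\le(2m+1)C\ell^2$, and \eqref{cost} gives the result.
\end{proof}

\begin{rem}
This proof uses no topology, no contraction, and not even the commutativity of $A$. Up to the constants, it also works with any exponent $\zeta>1$ in place of $2$, since $|u|^\zeta+|v|^\zeta\le(2/3)^{\zeta-1}\ell^\zeta$.
\end{rem}

\section{Proof of Theorem \ref{meta}}\label{proofSection}

We keep the generating set $S$. A loop with two colours is filled by conjugating it until it runs alongside its projection to $A$.

\begin{lem}\label{tame}
For suitable $\rho$ and $C$, every relation $w$ with at most two colours has area at most $C|w|^2$.
\end{lem}

\begin{proof}
There are finitely many pairs of colours and increasing $\rho$ does not increase areas, so we may fix the colours $i,j$, possibly equal. Put $\Sigma=T\cup B_i\cup B_j$ and $B=B_iB_j$. Then $B$ is a neighbourhood of $1$ in $V_iV_j$, and $B\Sigma\subset AL$ for the compact subset $L=BB\cup\bigcup_{a\in T}a^{-1}Ba$ of $V_iV_j$. Since $t_{ij}$ centralizes $A$ and contracts $V_i$ and $V_j$, a large enough power $t$ of $t_{ij}$ satisfies
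$$t\Sigma t^{-1}\subset\Sigma\qquad\text{and}\qquad tB\Sigma t^{-1}\subset AB.$$
It follows that
\begin{equation}\label{near}
t^k\Sigma^kt^{-k}\subset AB\qquad\text{for all }k\ge0,
\end{equation}
because if this holds for $k$, then $t^{k+1}\Sigma^{k+1}t^{-k-1}\subset t\,(AB)\Sigma\,t^{-1}\subset AB$. Fix a word $\tau$ in $T$ representing $t$. Take $\rho\ge\max(6,2|\tau|+2)$, large enough for the relators to include a presentation of $A$ over $T$.

Let $w=s_1\cdots s_\ell$ be a relation in the letters of $\Sigma$. It has the same area as $\prod_k(\tau s_k\tau^{-1})$, and each of these $\ell$ factors can be replaced by one letter of $\Sigma$ using one relator. Performing this operation $\ell$ times yields a relation $w'=s'_1\cdots s'_\ell$, where $s'_k\in\Sigma$ represents $t^\ell s_kt^{-\ell}$, with
$$\area(w)\le\ell^2+\area(w').$$

Let $a_k\in T$ be the projection of $s'_k$ to $A$. As $1\in\Sigma$, every prefix of $w'$ represents an element of $t^\ell\Sigma^\ell t^{-\ell}$. So by \eqref{near}, the prefix $s'_1\cdots s'_k$ represents $a_1\cdots a_kb_k$ for some $b_k\in B$. Write each $b_k$ as a word of length at most $2$, taking the empty word for $b_0=b_\ell=1$. The words $b_{k-1}s'_k$ and $a_kb_k$ represent the same element, so they differ by a relator. Replacing the former by the latter for $k=1,\dots,\ell$ in turn transforms $w'$ into $a_1\cdots a_\ell$, at cost at most $\ell$. This is a relation of the abelian group $A$, so its area is at most $C_A\ell^2$ for some constant $C_A$. Altogether $\area(w)\le(2+C_A)\ell^2$.
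\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{meta}}]
By Lemma \ref{tame} and Proposition \ref{sort}, the group $G$ is compactly presented and its Dehn function is at most quadratic.

Projecting each letter to $A$ gives a retraction $F_S\to F_T$ which takes relators to relators. Hence the Dehn function of $G$ is at least that of $A$. This settles the case $d\ge2$.

It remains to obtain a linear bound when $d=1$. This can be deduced from \cite{CCMT}, but there is a direct argument. If all the $V_i$ are trivial then $G=A$, so assume $V_1\neq\{1\}$. A product of two commuting contractions is a contraction, so the elements of $A$ contracting $V_1$ form a semigroup not containing $1$. Therefore the images of $t_{11},\dots,t_{1m}$ in $A/\textnormal{torsion}\simeq\Z$ are non-zero and of the same sign, and these elements have a common positive power $t$. It contracts $V=V_1\times\dots\times V_m$. Choose a compact symmetric neighbourhood $B$ of $1$ in $V$, and replace $t$ by a power so that $tB^4t^{-1}\subset B$.

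The open subgroup $V\rtimes\langle t\rangle$ has finite index in $G$ and is generated by $B\cup\{t^{\pm1}\}$. Take $\rho=7$, and read a non-empty relation in these generators cyclically. If it has four consecutive letters from $B$, replace them by $t^{-1}bt$ with $b\in B$. Otherwise, if it does not involve $t^{\pm1}$, it has length at most $3$ and is a relator. In the remaining case, since the exponents of $t$ add up to zero, it contains a subword $tut^{-1}$ where $u$ consists of at most three letters from $B$; replace this subword by one letter of $B$. In every case a single relator shortens the relation. So the area of a relation is at most its length, and the Dehn function is linear.
\end{proof}

\end{document}
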